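\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\title{A short proof of the relative norm averaging property for almost periodic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\re}{Re}

\begin{document}

\maketitle

\begin{abstract}
Toyota proved that an almost periodic state preserving action of a discrete group $G$ on a unital $C^*$-algebra has the relative norm averaging property (RNA) when the closure of $G$ in the automorphism group is connected and nontrivial. We give a short elementary proof, based on a second order Taylor expansion, which needs only that $G$ is infinite. As a consequence, connectedness can be dropped from the resulting selflessness theorems for crossed products by groups with property PHP.
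\end{abstract}

\section{Introduction}

Selflessness was introduced by Robert \cite{Robert}. For a tracial $C^*$-algebra it implies simplicity, stable rank one, strict comparison and uniqueness of the trace. Ozawa \cite{Ozawa} established it for the reduced $C^*$-algebras of groups with a combinatorial property called PHP.

Bell \cite{Bell} carried Ozawa's method over to reduced crossed products by means of a norm averaging property, which he verified for strictly ergodic Cantor actions with dynamical comparison. Amrutam, Klisse and Pagliero \cite{AKP} obtained norm averaging when one element of infinite order acts uniquely ergodically. Toyota \cite{Toyota} formulated a relative version for almost periodic actions and proved it when the compact closure of the action is connected and nontrivial. This paper gives a simpler proof of Toyota's theorem, under a weaker hypothesis.

\vspace{.2in}

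Throughout, $D$ is a unital separable $C^*$-algebra, $\sigma$ is a faithful state on $D$, and $\alpha$ is a $\sigma$-preserving action of a countable discrete group $G$ on $D$. We write $A:=D\rtimes_r G$ for the reduced crossed product, $u_g\in A$ for the canonical unitaries, and $E:A\to D$ for the canonical expectation. The $u_g$ generate a copy of $C^*_r(G)$, which commutes with the fixed point algebra $D^G$.

\begin{dfn}
The action $\alpha$ is almost periodic if the point-norm closure $K$ of $\alpha(G)$ in $\aut(D)$ is compact. We then let $m_K$ be the Haar probability measure of $K$ and put
\[
P_K(d):=\int_K\kappa(d)\,dm_K(\kappa)\in D^G\qquad(d\in D).
\]
\end{dfn}

\begin{dfn}[\cite{Toyota} Definition~1.2]
An almost periodic action has relative norm averaging (RNA) if, given a finite set $\mathcal F\subseteq A$ and $\varepsilon>0$, some unitary $w\in A$ commuting with $D^G$ satisfies
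\[
\|E(w^*xw)-P_K(E(x))\|\leq\varepsilon\qquad(x\in\mathcal F).
\]
\end{dfn}

Our main result is the following.

\begin{thm}\label{main}
Every almost periodic $\sigma$-preserving action of an infinite group $G$ on $D$ has RNA, and the unitary $w$ can be taken in $C^*_r(G)$. In particular, an almost periodic $\sigma$-preserving action has RNA whenever $K$ is connected and nontrivial.
\end{thm}

The second sentence is \cite[Theorem~1.5]{Toyota}. It follows from the first, because a finite group $G$ has finite $K$, and a finite connected group is trivial.

In \cite{Toyota}, the unitary $w$ is a product of factors $\exp(it(u_h+u_h^*))$ with $t$ fixed, and $E(w^*xw)$ is computed from a truncated Fourier expansion of the whole product. For this, the group elements in all the factors must be chosen so that no unwanted relation holds among long words in them. That choice \cite[Lemma~2.4]{Toyota} uses the Peter--Weyl theorem, real analyticity of word maps on Lie groups, and connectedness.

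We instead consider the infimum over $w$ of the $L^2$-norm of $E(w^*xw)-P_K(E(x))$, and perturb $w$ by a single factor with $t$ small. The term of order $t$ is negligible once $h$ lies outside a finite set. The term of order $t^2$ lowers the norm, either for the real part of $u_h$ or for its imaginary part. This forces the infimum to be zero. No product has to be expanded, and no relation in $G$ has to be avoided.

Three ideas come from \cite{Toyota}: the use of these exponentials, the strategy of lowering an $L^2$-norm, and the passage to the $C^*$-norm by compactness. Choosing between the real and imaginary parts amounts to choosing a phase to cancel cross terms, a device used for matrices in \cite[Section~4]{Bell}. The identity \eqref{laplacian} below is a familiar way of writing a Lindblad generator \cite{Lindblad}. In tracial von Neumann algebras, the replacement of an average by a single unitary is familiar from Popa's work on independence \cite{Popa}. The proof of Theorem~\ref{main} uses no result from these papers.

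\begin{rmk}
Theorem~\ref{main} fails for finite groups. Let $\ZZ/2\ZZ$ exchange the coordinates of $D=\CC^2$, so that $A=M_2(\CC)$. By compactness of the unitary group, RNA would give one unitary $w$ with $E(w^*xw)=P_K(E(x))$ for all $x\in A$. But the left side ranges over $\CC^2$, while the right side is always a scalar.
\end{rmk}

\vspace{.2in}

Theorem~\ref{main} can be fed into the known criteria for selflessness, which we recall in Section~\ref{applications}. The first part of the next corollary extends \cite[Corollary~1.8]{Toyota}, and the second removes the hypothesis RNA from \cite[Theorem~1.12]{Toyota}.

\begin{cor}\label{selfless}
Suppose that $G$ is infinite and has PHP, and that $\alpha$ is almost periodic.
\begin{enumerate}
\item If $D^G=\CC1$, then $(A,\sigma\circ E)$ is completely selfless. Hence $A$ is simple and has stable rank one, strict comparison and a unique trace.
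\item For arbitrary $D^G$, the triple $(A,P_K\circ E,D^G)$ is selfless.
\end{enumerate}
\end{cor}

\begin{ex}
A minimal isometric action on a compact metric space $X$ induces an almost periodic action on $C(X)$, by the Arzel\`a--Ascoli theorem. Its invariant functions are constant, and it has an invariant probability measure of full support. So $C(X)\rtimes_rG$ is completely selfless for every such action of an infinite group with PHP. This includes both the action of a dense subgroup $\FF_2\subseteq SO(3)$ on $S^2$ \cite[Example~1.9]{Toyota}, where $K$ is connected, and the odometer actions of \cite[Corollary~E]{Bell}, where $K$ is totally disconnected.
\end{ex}

\section{Relative norm averaging for actions of infinite groups}

This section contains the proof of Theorem~\ref{main}. We assume that $\alpha$ is almost periodic and write $\cU$ for the unitary group of $C^*_r(G)\subseteq A$. On $D$ we use
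\[
\langle b,d\rangle:=\sigma(d^*b),\qquad \|d\|_2:=\langle d,d\rangle^{1/2}\leq\|d\|.
\]
Every $\kappa\in K$ preserves this inner product. Recall also that $E(u_gyu_g^*)=\alpha_g(E(y))$ for $g\in G$ and $y\in A$.

\subsection{Analytic ingredients}

\begin{lem}\label{perturbation}
Let $y\in A$ with $\|y\|\leq1$, let $d:=E(y)$, and let $0<t\leq1$. For all but finitely many $h\in G$, there is $v\in\cU$ such that
\[
\|E(v^*yv)\|_2^2\leq\|d\|_2^2-\frac{t^2}{2}\|d-\alpha_h(d)\|_2^2+20t^3.
\]
\end{lem}

\begin{proof}
Write $u_h=a_1+ia_2$, where $a_1,a_2\in C^*_r(G)$ are self-adjoint contractions. We have $a_1^2+a_2^2=1$ and $a_1ya_1+a_2ya_2=\frac12(u_hyu_h^*+u_h^*yu_h)$, so
\begin{equation}\label{laplacian}
[a_1,[a_1,y]]+[a_2,[a_2,y]]=2y-u_hyu_h^*-u_h^*yu_h.
\end{equation}
Put $b_j:=E([a_j,[a_j,y]])$. Applying $E$ to \eqref{laplacian} and pairing with $d$ gives
\[
\langle b_1+b_2,d\rangle=\langle 2d-\alpha_h(d)-\alpha_h^{-1}(d),d\rangle=\|d-\alpha_h(d)\|_2^2.
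\]
Choose $j\in\{1,2\}$ with $\re\langle b_j,d\rangle\geq\frac12\|d-\alpha_h(d)\|_2^2$, and let $v:=e^{ita_j}$.

The function $f(s):=e^{-isa_j}ye^{isa_j}$ satisfies $f'=-i[a_j,f]$, so $\|f'''\|\leq8$. By Taylor's formula,
\[
E(v^*yv)=d-\frac{t^2}{2}b_j+r,\qquad \|r\|\leq t\|E([a_j,y])\|+\frac43t^3.
\]
Approximating $y$ by a finitely supported element shows that $\|E(u_gy)\|$ and $\|E(yu_g)\|$ tend to $0$ as $g$ leaves the finite subsets of $G$. Hence, for all but finitely many $h$, both $\|E([a_1,y])\|$ and $\|E([a_2,y])\|$ are at most $t^2/2$, and then $\|r\|\leq2t^3$. Since $\|d\|\leq1$ and $\|b_j\|\leq4$, expanding the square gives
\[
\|E(v^*yv)\|_2^2\leq\|d\|_2^2-t^2\re\langle b_j,d\rangle+4t^3+(2t^2+2t^3)^2.
\]
The last two terms add up to at most $20t^3$.
\end{proof}

\begin{lem}\label{compact}
For each $x\in A$, the set $\{E(w^*xw):w\in\cU\}$ is relatively compact in the $C^*$-norm.
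\end{lem}

\begin{proof}
The elements $x$ for which this set is totally bounded form a closed subspace of $A$, so we may take $x=du_g$ with $d\in D$ and $g\in G$. If $c=\sum_hc_hu_h$ is a finite sum with $c_h\in\CC$ and $\|c\|\leq1$, then
\[
E(c^*xc)=\sum_h\overline{c_{gh}}\,c_h\,\alpha_{gh}^{-1}(d),\qquad \sum_h|c_{gh}c_h|\leq\sum_h|c_h|^2\leq1.
\]
Thus $E(c^*xc)$ lies in the closed convex hull of the compact set $\{z\kappa(d):|z|\leq1,\ \kappa\in K\}$. In a Banach space, the closed convex hull of a compact set is compact. Every $w\in\cU$ is a norm limit of such elements $c$, so the lemma follows.
\end{proof}

\subsection{Group theoretic ingredient}

\begin{lem}\label{moving}
Let $G$ be infinite and let $d\in D$ satisfy $P_K(d)=0$. Then $\|d-\alpha_h(d)\|_2\geq\frac12\|d\|_2$ for infinitely many $h\in G$.
\end{lem}

\begin{proof}
Since $P_K(d)=0$, the Haar mean of $\|d-\kappa(d)\|_2^2$ is $2\|d\|_2^2$. As $\alpha(G)$ is dense in $K$, some $g\in G$ has $\|d-\alpha_g(d)\|_2\geq\|d\|_2$. Then $\|\alpha_h(d)-\alpha_{hg}(d)\|_2\geq\|d\|_2$ for every $h\in G$. By the triangle inequality, at least one of $h$ and $hg$ has the required property.
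\end{proof}

\subsection{Proof of Theorem~\ref{main}}

It is enough to treat a single element $x$. Indeed, a tuple $(x_1,\dots,x_n)$ is one element of $A^{\oplus n}=D^{\oplus n}\rtimes_rG$, and the diagonal action on $D^{\oplus n}$ is almost periodic and preserves the faithful state $(d_l)_l\mapsto\frac1n\sum_l\sigma(d_l)$. Since $\cU$ commutes with $D^G$, we may subtract $P_K(E(x))$ from $x$ and rescale. So we assume that $P_K(E(x))=0$ and $\|x\|\leq1$, and we must make $\|E(w^*xw)\|$ small.

For $y\in A$ we have $P_K(E(u_gy))=P_K(\alpha_g(E(yu_g)))=P_K(E(yu_g))$. By linearity and continuity, $P_K(E(cy))=P_K(E(yc))$ for all $c\in C^*_r(G)$. Hence
\[
P_K(E(w^*xw))=P_K(E(x))=0\qquad(w\in\cU).
\]

Put $m:=\inf_{w\in\cU}\|E(w^*xw)\|_2^2$ and fix $0<t\leq1$. Given $w\in\cU$, let $y:=w^*xw$ and $d:=E(y)$. One of the infinitely many $h$ supplied by Lemma~\ref{moving} avoids the finite exceptional set of Lemma~\ref{perturbation}. So there is $v\in\cU$ with
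\[
m\leq\|E((wv)^*x(wv))\|_2^2\leq\Bigl(1-\frac{t^2}{8}\Bigr)\|E(w^*xw)\|_2^2+20t^3.
\]
Taking the infimum over $w$ gives $m\leq(1-t^2/8)m+20t^3$, that is, $m\leq160t$. Since $t$ was arbitrary, $m=0$.

Choose $w_k\in\cU$ with $\|E(w_k^*xw_k)\|_2\to0$. By Lemma~\ref{compact}, a subsequence of $E(w_k^*xw_k)$ converges in the $C^*$-norm. The limit has $\|\cdot\|_2$-norm zero, so it is $0$ because $\sigma$ is faithful. \qed

\section{Selflessness without connectedness}\label{applications}

We deduce Corollary~\ref{selfless} from the following two criteria, which we quote without proof. Property PHP and complete selflessness are defined in \cite{Ozawa}, and selflessness of a triple in \cite[Definition~7.1]{GJKPR}.

\begin{thm}[\cite{Bell} Theorem~5.1]\label{Bell criterion}
Suppose that $G$ has PHP and $\sigma$ is tracial. Suppose also that for each finite $\mathcal F\subseteq A$ and $\varepsilon>0$, some unitary $w\in A$ satisfies $\|E(w^*xw)-\sigma(E(x))1\|<\varepsilon$ for all $x\in\mathcal F$. Then $(A,\sigma\circ E)$ is completely selfless.
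\end{thm}

\begin{thm}[\cite{Toyota} Theorem~1.12]\label{Toyota criterion}
For an almost periodic action with RNA of a group with PHP, the triple $(A,P_K\circ E,D^G)$ is selfless.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{selfless}]
The action has RNA by Theorem~\ref{main}, so the second assertion follows from Theorem~\ref{Toyota criterion}. If $D^G=\CC1$, then $P_K(d)=\sigma(P_K(d))1=\sigma(d)1$ for $d\in D$. Moreover $\sigma$ is tracial, since it is the invariant state of an ergodic action of a compact group \cite{HLS}. Thus Theorem~\ref{Bell criterion} applies. The listed properties of $A$ hold for every selfless tracial $C^*$-algebra \cite[Theorem~3.1]{Robert}.
\end{proof}

\end{document}
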